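\documentclass[a4paper,oneside]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb,mathrsfs,enumitem,hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\tX}{\mathscr{X}}
\newcommand{\tY}{\mathscr{Y}}
\newcommand{\tL}{\mathscr{L}}
\newcommand{\EH}{\mathrm{EH}}
\newcommand{\REH}{\mathcal{EH}}
\newcommand{\Emin}{\mathcal{EH}_{\min}}
\newcommand{\Etc}{\mathcal{EH}_{\mathrm{tc}}^{\T}}
\newcommand{\Ycr}{\mathcal{Y}_{CR}^{\T}}
\newcommand{\Ysup}{\mathcal{Y}_{\sup}^{\T}}
\newcommand{\TW}{\mathrm{Scal}^{\mathrm{TW}}}
\newcommand{\HNA}{\mathcal{H}_{\mathrm{NA}}}
\newcommand{\ENA}{\mathcal{E}^1_{\mathrm{NA}}}
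\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\MA}{MA}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\title{A minimax formula for the CR Yamabe invariant of a polarised manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent\textbf{Abstract.} Lahdili, Legendre and Scarpa bounded the CR Yamabe invariant of a polarised manifold from above by the Einstein-Hilbert functional of test configurations, and deduced a criterion for K-semistability. We prove that the infimum over test configurations is equal to the CR Yamabe invariant whenever that infimum is non-positive. It follows that their criterion is necessary as well as sufficient, for every Sasaki-Reeb field of non-positive total curvature. Both statements fail in positive curvature, as we show with a toric example. We also prove that K-semistable polarised manifolds carry K\"ahler metrics whose scalar curvature is uniformly close to a constant. Together these results settle a conjecture of the three authors.
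\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Let $(X,L)$ be a polarised compact complex manifold of dimension $n$, and let $N\to X$ be the associated circle bundle. In \cite{LLS25}, continuing \cite{LLS23}, Lahdili, Legendre and Scarpa use the CR Yamabe problem on $N$ to study constant scalar curvature Sasaki (cscS) structures. Their main object is a \emph{CR Yamabe invariant} of $(X,L)$. They show that test configurations give upper bounds for it, and that $N$ is K-semistable if the invariant is as large as the Sasaki-Reeb cone allows. In this paper we investigate when these bounds are sharp.

Fix a compact torus $\T$ of automorphisms of $(X,L)$ containing the fibrewise circle, whose generator is $\xi_0$. A $\T$-invariant K\"ahler form $\omega\in c_1(L)$ determines a Sasaki form $\eta_\omega$ on $N$. For a positive invariant function $f$, the total Tanaka-Webster curvature and the volume of $f^{-1}\eta_\omega$ are, up to dimensional constants,
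\[
\bS(\omega,f)=\int_X\big(S(\omega)f^{-n}+n(n+1)f^{-n-2}|df|^2\big)\omega^n,\qquad \bV(\omega,f)=\int_X f^{-n-1}\omega^n .
\]
The Einstein-Hilbert functional, the CR Yamabe energy and the CR Yamabe invariant are
\[
\EH=\bS/\bV^{\frac n{n+1}},\qquad \Ycr(\omega)=\inf_f\EH(\omega,f),\qquad \Ysup(X,L)=\sup_\omega\Ycr(\omega).
\]
If $f=\eta_\omega(\chi)$ for $\chi$ in the Sasaki-Reeb cone $\mathfrak t_+\subset\mathfrak t=\operatorname{Lie}\T$, then $\bS$, $\bV$ and $\EH$ do not depend on $\omega$. We denote them by $\bS(\chi)$, $\bV(\chi)$ and $\REH(\chi)$. The function $\REH$ has a minimum $\Emin$ on $\mathfrak t_+$ \cite{BHL}, and $\Ysup(X,L)\le\Emin$.

\subsection{The CR Yamabe invariant and test configurations}

Let $(\tX,\tL)$ be an ample $\T$-equivariant test configuration. Moving $\chi$ by a parameter $s\ge0$ in the direction of the generator of the $\mathbb C^*$-action gives Reeb fields on the cone over the central fibre. The first two coefficients of their index character define an algebraic Einstein-Hilbert functional $\EH^\chi_s(\tX,\tL)$, see Definition~\ref{def:EH}. We set
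\[
\Etc(X,L)=\inf\EH^\chi_s(\tX,\tL)\le\Emin,
\]
the infimum being over all $(\tX,\tL)$, $\chi$ and $s$ for which this is defined. Our main result is the following.

\begin{theorem}\label{thm:main}
One always has $\Ysup(X,L)\le\Etc(X,L)$. If $\Etc(X,L)\le0$, or if $\Ysup(X,L)<0$, then
\[
\Ysup(X,L)=\Etc(X,L),
\]
and this number does not change when $\T$ is replaced by the fibrewise circle. In particular this applies if $\Emin\le0$, for instance if $c_1(X).c_1(L)^{n-1}\le0$.
\end{theorem}

The inequality is due to \cite{LLS25}, for smooth dominant test configurations and small $s$; the new part is the equality. The formula holds whether or not $(X,L)$ is semistable, and so it also computes the invariant of unstable manifolds.

Theorem~\ref{thm:main} is a CR counterpart of two known formulas. One is Donaldson's conjectural formula for the infimum of the Calabi functional \cite{Don05}, proved in a metric completion by Xia \cite{Xia} and recently for smooth metrics by Hisamoto \cite{His}, see also Li-Wang \cite{LW}. The other is the formula of Dervan-Sz\'ekelyhidi \cite{DS} for Perelman's entropy on Fano manifolds, whose extension to arbitrary polarisations was proposed by Inoue \cite{Ino}. The method of \cite{His} relies on the Chen-Cheng estimates \cite{CC}, which need a bound on the scalar curvature. In our problem the curvature is coupled to the Laplacian of an unknown conformal factor and no such bound is at hand. We work instead with a system of second order equations.

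\subsection{K-semistability in non-positive curvature}

It is proved in \cite{LLS25} that $\Ysup(X,L)=\Emin$ implies the K-semistability, in the sense of \cite{CS}, of the minimisers of $\REH$. Theorem~\ref{thm:main} gives the converse, for regular and irregular Reeb fields alike.

\begin{theorem}\label{thm:Kss}
Let $\chi\in\mathfrak t_+$ satisfy $\REH(\chi)\le0$. Then $(N,\chi)$ is $\T$-equivariantly K-semistable if and only if $\Ysup(X,L)=\REH(\chi)$. In that case $\chi$ minimises $\REH$.
\end{theorem}

For $\chi=\xi_0$ this could also be extracted from Chen's continuity path and Trusiani's theorem \cite{Tru}; see \cite{Sha} for related results on positive scalar curvature.

\subsection{Sasaki manifolds of positive total scalar curvature}

One would like to remove the sign conditions from these theorems. This is not possible, even for a maximal torus.

\begin{theorem}\label{thm:example}
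Let $(X,L)=(\PP^2\times\PP^1,\mathcal O(1,A))$ with $A\ge2\cdot9^4$, and let $\T$ be maximal. Every minimiser of $\REH$ is the Reeb field of a cscS structure, and hence is K-semistable. However,
\[
0<\Ysup(X,L)<\Etc(X,L)\le\Emin .
\]
\end{theorem}

Legendre, Scarpa and T{\o}nnesen-Friedman \cite{LST} ask whether a cscS structure with $\EH=\Emin$ must be an equivariant CR Yamabe minimiser, especially in the toric case. Theorem~\ref{thm:example} shows that the answer is no.

\subsection{Applications to the cscK problem}

Let $\bar S$ be the average scalar curvature of $c_1(L)$, and fix $p\in[1,\infty]$.

\begin{theorem}\label{thm:approx}
Consider the following conditions:
\begin{enumerate}[label=(\alph*)]
\item $\inf\|S(\omega)-\bar S\|_{L^p(\omega^n)}=0$, over $\T$-invariant K\"ahler forms in $c_1(L)$;
\item $\Ysup(X,L)=\REH(\xi_0)$;
\item $(X,L)$ is K-semistable.
\end{enumerate}
Conditions (a) and (c) are always equivalent. If $c_1(X).c_1(L)^{n-1}\le0$, all three are equivalent.
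\end{theorem}

The equivalence of the three conditions was conjectured in \cite{LLS25}. For $p=2$, the equivalence of (a) and (c) follows from \cite{His,LW}, and our proof for $p=\infty$ is a variant of Hisamoto's degree argument.

\paragraph{Plan of the paper and some remarks.}
In Section~\ref{sec:tc} we express the Einstein-Hilbert functional of a test configuration through the K-energy of its truncations, and prove the upper bound. In Section~\ref{sec:system} we solve a coupled Monge-Amp\`ere system and bound the action of the solution. In Section~\ref{sec:flow} we use a parabolic flow to turn that solution into a smooth metric with a lower bound on the Yamabe energy. Theorems~\ref{thm:main} and~\ref{thm:Kss} follow in Section~\ref{sec:minimax}. Sections~\ref{sec:toric} and~\ref{sec:approx} contain the proofs of Theorems~\ref{thm:example} and~\ref{thm:approx}.

\begin{remark}
Several ideas are borrowed. Decomposing a functional along truncations of a filtration goes back to Inoue \cite{Ino}. Replacing the entropy by an Aubin-Yau equation with a large parameter is the device of Darvas-Zhang \cite{DZ25,DZ26}, and our system is a weighted relative of the coupled K\"ahler-Einstein equations \cite{HWN}. The passage from rays to test configurations rests on the theorems of Li \cite{Li}, Boucksom-Jonsson \cite{BJ25} and Trusiani \cite{Tru}.
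\end{remark}

\begin{remark}
Two points are left open. We do not exclude the borderline case $\Ysup(X,L)=0<\Etc(X,L)$, which could only occur if $\Emin>0$. Also, we construct approximate cscS structures only for the Reeb field $\xi_0$.
\end{remark}

\section{The Einstein-Hilbert functional on test configurations}\label{sec:tc}

All forms, functions and test configurations are $\T$-invariant unless stated otherwise. We use $dd^c=\frac{i}{2\pi}\partial\bar\partial$, $S(\omega)=\tr_\omega\Ric(\omega)$, $\Delta=\tr_\omega dd^c$, $|df|^2=\tr_\omega(df\wedge d^cf)$ and $V=c_1(L)^n$. The Tanaka-Webster curvature of $f^{-1}\eta_\omega$ is then
\begin{equation}\label{eq:TW}
\TW(\omega,f)=fS(\omega)+2(n+1)\Delta f-(n+1)(n+2)f^{-1}|df|^2 .
\end{equation}

\begin{lemma}\label{lem:super}
If $\TW(\omega,f)\ge-c$ with $c\ge0$, then $\EH(\omega,f')\ge-c\,\bV(\omega,f)^{\frac1{n+1}}$ for every positive function $f'$, invariant or not.
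\end{lemma}
\begin{proof}
Write $f'=fh$. Integration by parts gives
\[
\bS(\omega,fh)=\int_X\TW(\omega,f)\,h^{-n}f^{-n-1}\omega^n+n(n+1)\int_Xf^{-n}h^{-n-2}|dh|^2\omega^n .
\]
By H\"older's inequality, $\int h^{-n}f^{-n-1}\omega^n\le\bV(\omega,fh)^{\frac n{n+1}}\bV(\omega,f)^{\frac1{n+1}}$.
\end{proof}

Throughout the paper $\nu$ is the measure $(n+1)\tau^{-n-2}d\tau$ on $(0,\infty)$. For $f>0$,
\begin{equation}\label{eq:nu}
\nu([f,\infty))=f^{-n-1}=(n+2)\int\frac{(\tau-f)_+}{\tau}\,d\nu,\qquad \int(\tau-f)_+\,d\nu=\frac{f^{-n}}n .
\end{equation}

\subsection{The weights of the central fibre}

An ample test configuration corresponds to a finitely generated filtration of a Veronese subring of $\bigoplus_kH^0(X,kL)$ \cite{BHJ}. As in \cite{LLS25}, we assume that \emph{the central fibre is reduced}. This means that the order of each weight vector $\sigma$ satisfies $\operatorname{ord}(\sigma^d)=d\operatorname{ord}(\sigma)$.

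For $k$ divisible, let $(a_{k,i},\lambda_{k,i})\in\mathfrak t^*\times\mathbb Z$ be the weights of $\T\times\mathbb C^*$ on $H^0(\tX_0,k\tL_0)$. Divided by $k$, they lie in a smallest polytope $Q$, on which we use coordinates $(x,\lambda)$. Each $\chi\in\mathfrak t$ gives a linear function $\ell_\chi(x)$. Signs are such that $\ell_{\xi_0}=1$ and that adding $c\tX_0$ to $\tL$ adds $c$ to $\lambda$. Define $I_0,I_1$ by
\begin{equation}\label{eq:I}
n!\sum_iG\Big(\frac{a_{k,i}}k,\frac{\lambda_{k,i}}k\Big)=k^nI_0(G)+\tfrac12k^{n-1}I_1(G)+o(k^{n-1}).
\end{equation}

\begin{lemma}\label{lem:weights}
The expansion \eqref{eq:I} holds for smooth $G$, and $I_0$ is a positive measure. It also holds for $G\cdot(\ell-\lambda)_+$ when $\ell$ belongs to an open dense set of \emph{generic} linear functions of $x$, and the coefficients are continuous in $\ell$ on this set. If $\ell>0$ and $\lambda>0$ on $Q$, then $\tau\ell$ is generic for all but finitely many $\tau$, and
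\begin{equation}\label{eq:fubini}
n\int I_j\big(G\cdot(\tau\ell-\lambda)_+\big)\,d\nu(\tau)=I_j\big(G\,\ell^{n+1}\lambda^{-n}\big),\qquad j=0,1 .
\end{equation}
\end{lemma}
\begin{proof}
We may assume that the ring of the central fibre is generated by weight vectors of degree one. Passing to an initial ideal gives a monomial basis which is a finite disjoint union of sets $\{m\,z^e:e\in\mathbb N^J\}$. Here $m$ is a monomial and $J$ is a set of at most $n+1$ generators. In degree $k$ the normalised weights of such a set are the points $p+v(p)/k$, where $v$ is an affine vector field and $p$ is the image, under an affine map $\pi$, of a point of mesh $(k-\deg m)^{-1}$ in the standard simplex. Let $\Sigma$ be the $n$-simplex. The Euler-Maclaurin formula gives
\[
I_0(G)=\sum_r\int_\Sigma G\circ\pi_r,\qquad I_1(G)=\int_QG\,d\sigma+\sum_r\int_\Sigma dG(v_r)\circ\pi_r ,
\]
for a signed measure $\sigma$ and finitely many pairs $(\pi_r,v_r)$, after absorbing constants.

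Call $\ell$ generic if $\{\lambda=\ell\}$ contains none of the $\pi_r(\Sigma)$. Then only $O(k^{n-1})$ lattice points are within $O(1/k)$ of the crease, and each contributes an error $O(1/k)$. So the same formulas hold for $G\cdot(\ell-\lambda)_+$. The remaining claims follow from them by dominated convergence, Fubini's theorem and \eqref{eq:nu}.
\end{proof}

On functions of $x$ alone, $I_0$ and $I_1$ do not depend on the test configuration, and $I_0(\ell_\chi^{-n-1})=\bV(\chi)$, $I_1(\ell_\chi^{-n})=\bS(\chi)$ \cite{CS,BHL}.

\begin{definition}\label{def:EH}
For $\chi\in\mathfrak t_+$ and $s\ge0$ such that $h=\ell_\chi+s\lambda$ is positive on $Q$, we set
\[
\EH_s^\chi(\tX,\tL)=I_1(h^{-n})\big/I_0(h^{-n-1})^{\frac n{n+1}} .
\]
\end{definition}

Summing over $k$ shows that $I_0(h^{-n-1})$ and $I_1(h^{-n})$ are, up to constants, the first two coefficients of the index character of the central fibre. This is the meaning given to $\EH^\chi_s$ in \cite{LLS25}, where it is defined by an integral formula. We reprove the upper bound below, so we never need to compare the two definitions.

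Following \cite{CS}, $(N,\chi)$ is ($\T$-equivariantly) K-semistable if $\partial_s|_{s=0}\EH^\chi_s\ge0$ for all test configurations. Explicitly, this means
\begin{equation}\label{eq:Kss}
I_1(\ell_\chi^{-n-1}\lambda)\le\frac{\bS(\chi)}{\bV(\chi)}\,I_0(\ell_\chi^{-n-2}\lambda).
\end{equation}
Allowing non-reduced central fibres changes neither this notion nor $\Etc$. Indeed, a normalised base change makes the central fibre reduced, and after rescaling it raises the weights without changing $I_0$ \cite{BHJ}.

We use two operations on filtrations, both up to clearing denominators. The first is the \emph{twist} $\lambda\mapsto\ell+s\lambda$, for rational $\ell$ and $s\geq 0$. The second is the \emph{truncation} $\lambda\mapsto\min(\lambda-\ell,0)$, for rational $\ell$. Both preserve reducedness and finite generation; for the truncation the latter is Gordan's lemma, as one restricts the Rees algebra to a rational half-space. Call $(\tX,\tL)$ \emph{positive} if $\lambda>0$ on $Q$. By twisting and by continuity in $(\chi,s)$,
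\begin{equation}\label{eq:Etc}
\Etc(X,L)=\inf\Big\{I_1(\lambda^{-n})\big/I_0(\lambda^{-n-1})^{\frac n{n+1}}\ :\ (\tX,\tL)\text{ positive}\Big\}.
\end{equation}

\subsection{Truncations and the action functional}

We refer to \cite{GZ,Dar} for pluripotential theory. Let $\alpha$ be a K\"ahler form, $\alpha_u=\alpha+dd^cu$, and let $E=E_\alpha$ be the primitive of $u\mapsto\alpha_u^n$ with $E(0)=0$. Let $P(g)$ be the largest $\alpha$-psh function below $g$. For bounded $\alpha$-psh functions $v,w$:
\begin{enumerate}[label=(P\arabic*)]
\item $E(w)\le E(v)+\int(w-v)\alpha_v^n$;
\item if $w\le v$, then $\alpha_w^n\le\alpha_v^n$ on $\{w=v\}$;
\item $\alpha_{P(g)}^n$ is carried by $\{P(g)=g\}$, if $g$ is bounded, upper semicontinuous and quasi-continuous \cite{GLZ}.
\end{enumerate}
For bounded $\alpha$-psh $u$ we set
\[
u^\tau=P(\min(u-\tau,0)),\qquad e_u(\tau)=-E(u^\tau).
\]
By (P2) and (P3),
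\begin{equation}\label{eq:roof}
\alpha^n_{u^\tau}\le\mathbf 1_{\{u^\tau=u-\tau\}}\alpha_u^n+\mathbf 1_{\{u^\tau=0\}}\alpha^n .
\end{equation}
If $(u_t)_{0\le t\le1}$ is the geodesic from $0$ to $u$, Kiselman's minimum principle gives
\begin{equation}\label{eq:legendre}
u^\tau=\inf_{0\le t\le1}(u_t-\tau t).
\end{equation}

Now take $\alpha=\omega\in c_1(L)$ and $\rho=\Ric(\omega)$. Let $\Ent(u)=\int\log(\omega_u^n/\omega^n)\omega_u^n\ge0$, let $E^\rho(u)=\sum_{j=0}^{n-1}\int u\,\rho\wedge\omega_u^j\wedge\omega^{n-1-j}$, and put
\[
\cM=\Ent-E^\rho .
\]
Thus $\cM+\bar SE$ is the K-energy. For $u\le0$ we have $|E^\rho(u)|\le C_1|E(u)|$. On the finite energy space $(\mathcal E^1,d_1)$ the functional $\cM$ is lower semicontinuous and geodesically convex, and its sublevel sets meet closed balls in compact sets \cite{BB17,BBEGZ,BDL17}.

We also use the non-Archimedean spaces $\HNA\subset\ENA$ of \cite{BJ22}, with the same notation for the functionals. There $\Ent(\phi)=\int A_X\MA(\phi)$, where the log discrepancy $A_X\ge0$ is lower semicontinuous and vanishes on the support of $\MA(0)$. Property (P1) holds on $\ENA$, and (P2), (P3) and \eqref{eq:roof} hold for continuous potentials. We need three results.
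\begin{enumerate}[label=(N\arabic*)]
\item \cite{BBJ,Li} A geodesic ray from $0$ has a potential in $\ENA$. Among the rays with potential at most $\phi$ there is a largest one, the \emph{maximal ray} of $\phi$. Its potential is $\phi$. The slopes of $E$, $E^\rho$ and $d_1$ along maximal rays are their non-Archimedean values.
\item \cite{Li}, \cite[Theorem C]{BJ25} The slope of $\cM$ is $\cM(\phi)$ along the maximal ray of $\phi$, and is $+\infty$ along non-maximal rays.
\item \cite[Theorem B and its proof]{Tru} Let $\tL$ be a big line bundle on a projective manifold $\tX$ of dimension $n+1$. Let $\tY_m\to\tX$ resolve the base ideal of $|m\tL|$, with moving part $m\tL_m$. Then $\tL_m^n.K_{\tY_m/\tX}\to0$ for $m$ large and divisible.
\end{enumerate}

\begin{lemma}\label{lem:ray}
If $u_t$ is a geodesic of bounded potentials with $u_0=0$, so is $t\mapsto(u_t)^{\tau t}$. If $u_t$ is the maximal ray of a bounded $\phi\in\ENA$, then $(u_t)^{\tau t}$ is the maximal ray of $\phi^\tau$.
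\end{lemma}
\begin{proof}
Let $w_t$ be the geodesic from $0$ to $(u_{t_1})^{\tau t_1}$. It lies below the geodesics $0$ and $u_t-\tau t$, so $w_t\le(u_t)^{\tau t}$. Darvas' formula $d_1(0,v)=E(v)-2E(P(\min(v,0)))$, applied along $u_t-\tau t$, shows that $E((u_t)^{\tau t})$ is linear in $t$. The two sides therefore have the same energy, and coincide.

The maximal ray of $\phi^\tau$ also lies below $0$ and $u_t-\tau t$, hence below $(u_t)^{\tau t}$. Conversely, the potential of the latter ray is at most $\min(\phi-\tau,0)$, hence at most $\phi^\tau$.
\end{proof}

For a bounded potential $u\ge0$, Archimedean or not, we define
\[
\cA(u)=n\int\cM(u^\tau)\,d\nu,\qquad \cV(u)=(n+2)\int\frac{e_u(\tau)}\tau\,d\nu,\qquad \cC(u)=\int e_u(\tau)\,d\nu .
\]
The functional $\cA$ plays the role of the action functional of \cite{LLS23,LLS25}.

\begin{lemma}\label{lem:AV}
If $\phi\in\HNA$ is the potential of a positive test configuration, then $\cA(\phi)=I_1(\lambda^{-n})$ and $\cV(\phi)=I_0(\lambda^{-n-1})$. Consequently $\Etc$ is the infimum of $\cA/\cV^{\frac n{n+1}}$ over the $\phi\in\HNA$ with $\min\phi>0$.
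\end{lemma}
\begin{proof}
For rational $\tau$, the truncation $\min(\lambda-\tau,0)$ has potential $\phi^\tau$. As its central fibre is reduced, $E$ and $-\cM$ are the coefficients of its total weight \cite{BHJ}. So for generic rational $\tau$,
\[
e_\phi(\tau)=I_0((\tau-\lambda)_+),\qquad \cM(\phi^\tau)=I_1((\tau-\lambda)_+).
\]
The energies $E(\phi^\tau)$ and $E^\rho(\phi^\tau)$ are continuous in $\tau$, and $\Ent(\phi^\tau)$ is monotone by \eqref{eq:roof}. Hence these identities hold for all generic $\tau$, and we integrate them using \eqref{eq:nu} and \eqref{eq:fubini}. Finally, any element of $\HNA$ acquires a reduced central fibre after a base change, which leaves $\cA/\cV^{\frac n{n+1}}$ unchanged.
\end{proof}

\begin{proposition}\label{prop:upper}
$\Ysup(X,L)\le\Etc(X,L)$.
\end{proposition}
\begin{proof}
Fix $\omega$ and $\phi\in\HNA$ with $\min\phi>0$. The maximal ray $u_t$ of $\phi$ is $C^{1,1}$ on $X\times[0,1]$ \cite{CTW}, and $f=\dot u_0\ge\min\phi$ is Lipschitz. Put $w_t=(u_t)^{\tau t}$. By \eqref{eq:legendre}, $w_t/t\to\min(f-\tau,0)$ uniformly as $t\to0$. It follows that $e_\phi(\tau)=\int(\tau-f)_+\omega^n$, so $\cV(\phi)=\bV(\omega,f)$. It also follows that
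\[
-\frac nt\int E^\rho(w_t)\,d\nu\longrightarrow\int_XS(\omega)f^{-n}\omega^n .
\]

By \eqref{eq:legendre} and (P3), the density $g$ of $\omega_{w_t}^n$ vanishes on $\{f<\tau<\dot u_t\}$. Hence $\Ent(w_t)=\int(g\log g-g+1)\omega^n$ is at least the volume of this set, and
\[
\int\Ent(w_t)\,d\nu\ge\int_X(f^{-n-1}-\dot u_t^{-n-1})\omega^n=(n+1)\int_0^t\!\int_X\dot u_r^{-n-2}\ddot u_r\,\omega^n\,dr .
\]
For any smooth $(1,0)$-vector field $Z$, plurisubharmonicity gives $\ddot u_r\ge2\operatorname{Re}Z(\dot u_r)-|Z|^2_{\omega_{u_r}}$ almost everywhere. The right side tends to $2\operatorname{Re}Z(f)-|Z|_\omega^2$ weakly in $L^\infty$ as $r\to0$. Optimising over $Z$, we get
\[
\liminf_{t\to0}\frac nt\int\Ent(w_t)\,d\nu\ge n(n+1)\int_Xf^{-n-2}|df|^2\omega^n .
\]
By Lemma~\ref{lem:ray}, (N2) and convexity, $\cM(\phi^\tau)\ge\cM(w_t)/t$. Thus $\cA(\phi)\ge\bS(\omega,f)\ge\Ycr(\omega)\cV(\phi)^{\frac n{n+1}}$.
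\end{proof}

\section{A coupled Monge-Amp\`ere system}\label{sec:system}

\subsection{A weighted Monge-Amp\`ere operator}

Let $\mathcal P_+(\alpha)$ be the set of bounded $\alpha$-psh functions with positive infimum. For $v\in\mathcal P_+(\alpha)$ put
\[
a_\tau(v)=\mathbf 1_{\{v<\tau\}}\alpha^n_{v^\tau},\qquad m_\alpha(v)=\int a_\tau(v)\,d\nu(\tau).
\]
The measure $a_\tau(v)$ is carried by $\{v^\tau=v-\tau\}$. By (P2) it increases with $\tau$, and it equals $\alpha_v^n$ for $\tau>\sup v$. For a constant $c>0$ we have $m_\alpha(c)=c^{-n-1}\alpha^n$ and $n\,\cC(c)=c^{-n}\int\alpha^n$. We drop $\alpha$ from the notation when it is clear.

\begin{lemma}\label{lem:m}
Let $v\in\mathcal P_+(\alpha)$.
\begin{enumerate}[label=(\roman*)]
\item For every bounded psh $u\ge0$, $\ \cC(u)\ge\cC(v)-\int(u-v)m(v)$.
\item $m(v)(X)=\cV(v)$, $\ \int\tau\,a_\tau(v)(X)\,d\nu=(n+1)\cC(v)$, and $n\,\cC(v)\le(\int\alpha^n)^{\frac1{n+1}}\cV(v)^{\frac n{n+1}}$.
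\item For continuous $g$, $\ \limsup_{\eps\downarrow0}\eps^{-1}\big(\cC(P(v+\eps g))-\cC(v)\big)\le-\int g\,m(v)$.
\item If $\alpha'\le\alpha$, $w\in\mathcal P_+(\alpha')$ and $w\le v$, then $m_{\alpha'}(w)\le m_\alpha(v)$ on $\{w=v\}$.
\item For $w\in\mathcal P_+(\alpha)$, $\ \int(w-v)_+m(w)\le\int(w-v)_+m(v)$.
\item If $v_t$ is the geodesic from $0$ to $v$, then $(\sup v)^{-n-1}\alpha_v^n\le m(v)\le\dot v_1^{-n-1}\alpha_v^n$. If $v_t$ is a smooth subgeodesic from $0$ to $v$, then $m(v)\ge\dot v_1^{-n-1}\alpha_v^n$.
\end{enumerate}
\end{lemma}
\begin{proof}
Almost everywhere for $\alpha^n_{v^\tau}$, we have $v^\tau=v-\tau$ on $\{v<\tau\}$ and $v^\tau=0$ elsewhere. So (P1) gives, for any bounded psh $u$,
\[
E(u^\tau)-E(v^\tau)\le\int(u-v)\,a_\tau(v).
\]
Integrating in $\tau$ proves (i). Taking $u=v+\text{const}$ shows that $e_v$ is convex, with subgradient $a_\tau(v)(X)$. The identities in (ii) follow by integration by parts. The inequality in (ii) is H\"older's inequality for the measure $e_v''$, which has mass $\int\alpha^n$.

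For (iii) we argue as in \cite{BB10}. Let $g_\eps=\min(v+\eps g-\tau,0)$, so that $P(v+\eps g)^\tau=P(g_\eps)$. By (P1) and (P3),
\[
E(P(g_\eps))-E(v^\tau)\ge\int(g_\eps-g_0)\,\alpha^n_{P(g_\eps)} .
\]
The quotient $(g_\eps-g_0)/\eps$ is bounded, and equals $g\mathbf 1_{\{v<\tau\}}$ where $|v-\tau|>\eps\|g\|_\infty$. Since $P(g_\eps)\to v^\tau$ uniformly, the measures converge against bounded quasi-continuous functions. By \eqref{eq:roof}, $\{v=\tau\}$ is null for $\alpha^n_{v^\tau}$ except for countably many $\tau$. Hence the right side, divided by $\eps$, tends to $\int g\,a_\tau(v)$ for almost every $\tau$. It is bounded, and vanishes for $\tau<\frac12\inf v$, so we can integrate in $\tau$.

For (iv), note that $w^\tau\le v^\tau\le v-\tau$. So $w^\tau=v^\tau$ on $\{w=v\}\cap\{w^\tau=w-\tau\}$, and (P2) applies.

For (v), put $z=\max(v,w)$. Applying (i) to the pairs $(z,v)$ and $(v,z)$ gives $\int(z-v)m(z)\le\int(z-v)m(v)$. By (iv), $m(z)\ge m(w)$ on $\{z=w\}$.

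The first inequality in (vi) is clear. By \eqref{eq:legendre} and convexity in $t$, $\{v^\tau=v-\tau\}=\{\dot v_1\le\tau\}$, which gives the second. For a smooth subgeodesic we have $v^\tau\ge\inf_t(v_t-\tau t)$. Thus $v^\tau=v-\tau<0$ on the open set $\{\dot v_1<\tau\}$, and $a_\tau(v)=\alpha_v^n$ there.
\end{proof}

\subsection{The variational problem}

Fix $\omega$, and $C_0>0$ with $-C_0\omega\le\rho\le C_0\omega$. For large $\beta$ put
\[
\theta=\omega+\rho/\beta,\qquad r=1-C_0/\beta,\qquad\text{so that}\quad r\omega\le\theta,\quad r\theta\le\omega .
\]
For a bounded function $g$, and for parameters $B>0$ and $\gamma\ge\beta$, define
\[
\Gamma(g)=\inf_{\varphi\ge0}\Big(\cC_\omega(\varphi)+\frac1\beta\int_Xe^{\beta(\varphi-g)}\omega^n\Big),\qquad
\cK(\gamma)=\inf_{0\le\psi\le B}\Big(\cC_\theta(\psi)-\Gamma(\psi+\gamma/\beta)\Big).
\]
Here $\varphi$ is bounded and $\omega$-psh, and $\psi$ is $\theta$-psh.

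\begin{proposition}\label{prop:system}
Both infima are attained. Let $\psi$ attain $\cK(\gamma)$, let $\varphi$ attain $\Gamma(\psi+\gamma/\beta)$, and put $\mu=e^{\beta(\varphi-\psi)-\gamma}\omega^n$. Then $\varphi$ and $\psi$ are continuous and positive, and
\[
m_\omega(\varphi)=\mu\le m_\theta(\psi),\qquad \varphi\ge r\psi .
\]
Moreover $\cK$ is concave, $\cK\le\cC_\theta(B)$, and $\mu(X)/\beta$ is a supergradient of $\cK$ at $\gamma$.
\end{proposition}
\begin{proof}
On uniformly bounded sets $\cC$ is $L^1$-lower semicontinuous. Indeed, if $u_j\to u$ then any limit of $u_j^\tau$ is at most $u^\tau$, and $E$ is increasing and upper semicontinuous; now use Fatou's lemma. A minimising sequence for $\Gamma(g)$ is bounded above, by Jensen's inequality and the bound $\sup\varphi\le V^{-1}\int\varphi\,\omega^n+C$. So a minimiser $\varphi$ exists. Put $\mu=e^{\beta(\varphi-g)}\omega^n$.

Let $v=\max(\varphi,\delta)$ with $\delta>0$. Lemma~\ref{lem:m}(i) and (iv) give
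\[
\cC(\varphi)-\cC(v)\ge\delta^{-n-1}\int(v-\varphi)\omega^n .
\]
Replacing $\varphi$ by $v$ increases the exponential term by at most $C\int(v-\varphi)\omega^n$. So $\varphi\ge\delta$ for small $\delta$. Lemma~\ref{lem:m}(iii), with test functions of both signs, now gives $m_\omega(\varphi)=\mu$. Then Lemma~\ref{lem:m}(i) and the convexity of the exponential give
\begin{equation}\label{eq:Gamma}
\Gamma(g')\ge\Gamma(g)-\int(g'-g)\mu\qquad\text{for all bounded }g'.
\end{equation}

The map $\psi\mapsto\Gamma(\psi+\gamma/\beta)$ is an infimum of $L^1$-continuous functions. Hence $\cK(\gamma)$ is attained at some $\psi$. By \eqref{eq:Gamma}, $\psi$ also minimises $\psi'\mapsto\cC_\theta(\psi')+\int\psi'\mu$ among $0\le\psi'\le B$. As above, $\inf\psi>0$. Non-positive test functions in Lemma~\ref{lem:m}(iii) give $m_\theta(\psi)\ge\mu$. Non-negative ones supported in the open set $\{\psi<B\}$ give equality on that set. On $\{\psi=B\}$ we have $\theta_\psi^n\le\theta^n$ by (P2). By Lemma~\ref{lem:m}(vi), both $\omega_\varphi^n$ and $\theta^n_\psi$ have bounded density, so $\varphi$ and $\psi$ are continuous \cite{Kol}.

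Next, Lemma~\ref{lem:m}(iv) and scaling give $m_\omega(r\psi)\ge m_{r\theta}(r\psi)=r^{-1}m_\theta(\psi)\ge r^{-1}\mu$. Since $r<1$, Lemma~\ref{lem:m}(v) forces $r\psi\le\varphi$.

Finally, using $\psi$ as a competitor for $\gamma'$ and applying \eqref{eq:Gamma}, we get $\cK(\gamma')\le\cK(\gamma)+(\gamma'-\gamma)\mu(X)/\beta$. The bound $\cK\le\cC_\theta(B)$ holds because $\Gamma\ge0$.
\end{proof}

\begin{proposition}\label{prop:action}
There is $C=C(X,\omega)$ such that, for $\beta\ge C$ and $D=\sup\varphi$,
\[
\frac1n\cA(\varphi)+\big(\gamma-(n+1)\log D-2\big)\cV(\varphi)\le r^{-2n-1}\beta\,\cK(\gamma)+\frac C\beta\,\cV(\varphi)^{\frac n{n+1}} .
\]
\end{proposition}
\begin{proof}
Write $a_\tau=a_\tau(\varphi)$, so that $a_\tau\le\omega_\varphi^n\le D^{n+1}\mu$. For almost every $\tau$, \eqref{eq:roof} gives $\omega^n_{\varphi^\tau}\le\omega^n$ on $\{\varphi\ge\tau\}$. Hence $\Ent(\varphi^\tau)\le\int\log(D^{n+1}\mu/\omega^n)\,a_\tau$, and
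\begin{equation}\label{eq:ent}
\int\Ent(\varphi^\tau)\,d\nu\le\beta\int(\varphi-\psi)\mu-\big(\gamma-(n+1)\log D\big)\cV(\varphi).
\end{equation}

We now compare the energies in the two classes. Put $\sigma=r\tau$, $u=\varphi^\sigma$ and $w=\psi^\tau$, the last envelope being taken for $\theta$. The function $rw$ is $\omega$-psh and lies below $\min(\varphi-\sigma,0)$, because $r\psi\le\varphi$. Therefore $w\le rw\le u\le ru$. Also $\theta_{ru}\ge r\omega_u$. So (P1) gives
\[
E_\theta(w)\le E_\theta(ru)+r^n\int(w-ru)\omega_u^n .
\]
The quantity $E_\theta(ru)$ is a polynomial in $1/\beta$. Its coefficients are combinations of the integrals $\int u\,\omega_u^i\wedge\omega^j\wedge\rho^{n-i-j}$, each of which is $O(|E_\omega(u)|)$ since $u\le0$. Explicitly,
\[
E_\theta(ru)=E_\omega(u)+\beta^{-1}E^\rho(u)-(1-r)\int u\,\omega_u^n+O(\beta^{-2})\,e_\varphi(\sigma).
\]
Since $w\le u$, we have $\int(w-u)\omega_u^n\le\int(w-u)a_\sigma\le\int(\psi-\varphi-\tau+\sigma)a_\sigma$. Combining these three estimates,
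\[
E_\theta(w)\le E_\omega(u)+\beta^{-1}E^\rho(u)+r^n\int(\psi-\varphi)a_\sigma-r^{n-1}(1-r)\,\sigma a_\sigma(X)+C\beta^{-2}e_\varphi(\sigma).
\]

Integrate against $d\nu(\tau)=r^{n+1}d\nu(\sigma)$ and use Lemma~\ref{lem:m}(ii). The first and fourth terms on the right give $-\cC_\omega(\varphi)$ multiplied by $r^{n+1}+(n+1)r^{2n}(1-r)=1+O(\beta^{-2})$. Using also $|E^\rho(u)|\le C_1e_\varphi(\sigma)$, we find
\[
\beta\big(\cC_\theta(\psi)-\cC_\omega(\varphi)\big)\ge r^{2n+1}\Big(\beta\int(\varphi-\psi)\mu-\int E^\rho(\varphi^\sigma)\,d\nu\Big)-\frac C\beta\,\cC_\omega(\varphi).
\]
The left side equals $\beta\cK(\gamma)+\cV(\varphi)$. We conclude by \eqref{eq:ent} and Lemma~\ref{lem:m}(ii), taking $\beta$ so large that $r^{-2n-1}\le2$.
\end{proof}

\section{A lower bound for the Yamabe energy}\label{sec:flow}

The potential $\varphi$ need not be smooth, and we do not try to approximate it. We construct instead a smooth potential lying \emph{below} $\varphi$, which turns out to be enough.

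\subsection{A parabolic equation}

\begin{lemma}\label{lem:flow}
Let $\gamma\ge\beta$, and let $(\psi_t)_{0\le t\le1}$ be a smooth $\theta$-subgeodesic that vanishes for $t$ near $0$. Then
\begin{equation}\label{eq:flow}
\omega_{u_t}^n=\dot u_t^{\,n+1}e^{\beta(u_t-\psi_t)-\gamma t}\omega^n,\qquad u_0=0,
\end{equation}
has a smooth solution on $[0,1]$ with $f=\dot u\ge1$. This solution is a subgeodesic, and at every time
\begin{equation}\label{eq:TWflow}
\TW(\omega_u,f)\ge\beta f\big(\tr_{\omega_u}\theta_\psi-n\big)+(n+1)\big(\beta(f-\dot\psi)-\gamma\big).
\end{equation}
\end{lemma}
\begin{proof}
Laplacians and norms refer to $\omega_u$ unless indicated. The equation is parabolic, so there is a unique solution for a short time. Differentiating it gives
\begin{equation}\label{eq:fdot}
(n+1)\dot f/f=\Delta f-\beta(f-\dot\psi)+\gamma .
\end{equation}
We have $f=1$ at $t=0$, $\dot\psi\ge0$ and $\gamma\ge\beta$. So the maximum principle gives $1\le f\le\max\dot\psi+\gamma/\beta$. This bounds $u$ and $\log(\omega_u^n/\omega^n)$.

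Let $\square=\Delta-(n+1)f^{-1}\partial_t$ and $w=\tr_\omega\omega_u$. The Aubin-Yau inequality reads $\Delta\log w\ge w^{-1}\Delta_\omega\log(\omega_u^n/\omega^n)-C\tr_{\omega_u}\omega$. Since $\Delta_\omega f=\dot w$ and $|df|_\omega^2\le w|df|^2$, equation \eqref{eq:flow} turns it into
\[
\square\log w\ge-(n+1)|df|^2-C\tr_{\omega_u}\omega .
\]
As in \cite{PPZ}, we absorb the gradient term with a square. By \eqref{eq:fdot}, $\square(f^2/2)\ge|df|^2-C$. Also $\square u=-1-\tr_{\omega_u}\omega$. Hence, for large $K$,
\[
\square\big(\log w+\tfrac{n+1}2f^2-Ku\big)\ge\tr_{\omega_u}\omega-C ,
\]
and the maximum principle bounds $w$. Now \eqref{eq:fdot} is uniformly parabolic, so $f$ is H\"older continuous by the Krylov-Safonov estimate. Then $u_t$ is bounded in $C^{2,\alpha}$ by \cite{Wan}. Its second derivatives are H\"older in time by interpolation, and Schauder theory bounds all derivatives. So the solution exists on $[0,1]$.

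We next show that $c=\dot f-|df|^2$ is non-negative, adapting a computation of \cite{Sch,Ber}. Write $t=z+\bar z$. For suitable local potentials $U$ of $\omega_u$ and $\Psi$ of $\theta_\psi$, equation \eqref{eq:flow} becomes
\[
(n+1)\log f=\log\det(U_{i\bar j})-\beta U+\beta\Psi+\gamma t .
\]
We evaluate the complex Hessians of both sides on $W=\partial_z-U^{i\bar j}f_{\bar j}\partial_i$. We have
\[
U_{W\bar W}=c,\qquad W(f)=c,\qquad f_{W\bar W}=\dot c,\qquad \Psi_{W\bar W}\ge0 .
\]
At a given point, a linear change of coordinates preserving the fibres of $z$ makes $W=\partial_z$ and $U_{i\bar j}=\delta_{ij}$. There $(\log\det U_{i\bar j})_{z\bar z}=\Delta c+\sum_{j,k}|U_{z\bar j\bar k}|^2$. Therefore
\[
(n+1)\big(\dot c/f-c^2/f^2\big)\ge\Delta c-\beta c .
\]
At $t=0$, \eqref{eq:fdot} gives $(n+1)c=\gamma-\beta\ge0$. So $c\ge0$ by the maximum principle, and $u_t$ is a subgeodesic.

Finally, \eqref{eq:flow} gives $\Ric(\omega_u)=\beta(\theta_\psi-\omega_u)-(n+1)dd^c\log f$. Substituting in \eqref{eq:TW},
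\[
\TW(\omega_u,f)=\beta f(\tr_{\omega_u}\theta_\psi-n)+(n+1)\big(\Delta f-(n+1)f^{-1}|df|^2\big).
\]
By \eqref{eq:fdot}, the last bracket equals $(n+1)c/f+\beta(f-\dot\psi)-\gamma$. This proves \eqref{eq:TWflow}.
\end{proof}

\subsection{Construction of the metric}

\begin{lemma}\label{lem:smooth}
Let $\psi,\mu$ be as in Proposition~\ref{prop:system}, and let $\eps>0$. There is a smooth $\theta$-subgeodesic $\tilde\psi_t$, vanishing for $t$ near $0$, such that
\[
\psi-\eps\le\tilde\psi_1\le\psi,\qquad \dot{\tilde\psi}_1\le B,\qquad \theta^n_{\tilde\psi_1}\ge(1-\eps)\,\dot{\tilde\psi}_1^{\,n+1}\mu .
\]
\end{lemma}
\begin{proof}
The geodesic $\psi_t$ from $0$ to $\psi$ is continuous, and $\inf\psi\le\dot\psi_t\le B$. Extended by $0$ for $t<0$, it is still a subgeodesic. By Lemma~\ref{lem:m}(vi), $\theta_\psi^n\ge\dot\psi_1^{n+1}\mu$.

Cover $X$ by finitely many charts in which $\theta=dd^cp_j$, and put $\Psi^j_t=p_j+\psi_t$. For each constant positive $(1,1)$-form $H$, the mixed Monge-Amp\`ere inequality \cite{Din} gives
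\[
dd^c\Psi^j_1\wedge H^{n-1}\ge\dot\psi_1^{\frac{n+1}n}(\mu/H^n)^{\frac1n}H^n .
\]
We convolve this in the space variable, at a small scale. Using Jensen's inequality and the continuity of the density of $\mu$, and optimising over $H$, we see that the convolution satisfies
\begin{equation}\label{eq:convex}
(dd^c\Psi_1)^n\ge(1-\eps')\,\dot\Psi_1^{n+1}\mu ,
\end{equation}
with $\eps'$ as small as we like. Next we convolve in time, at a much smaller scale and using only earlier times. This changes $\Psi_1$ by little in $C^2$, and by convexity it does not increase $\dot\Psi_1$. So \eqref{eq:convex} persists with a slightly larger $\eps'$. Call the result $\tilde\Psi^j$.

We glue by Richberg's method. Take the regularised maximum of the functions $(1-\eps')(\tilde\Psi^j-p_j)+\eps''\zeta_j$. Here the $\zeta_j$ are cut-off functions of $x$, and $\eps''$ is so small that $\eps'\theta+\eps''dd^c\zeta_j\ge0$; the convolution errors are taken much smaller than $\eps''$. At each point, the time derivative of a regularised maximum is a convex combination of those of its arguments. Its complex Hessian dominates the same combination of their Hessians. Condition \eqref{eq:convex} is convex in $(dd^c\Psi_1,\dot\Psi_1)$, so it survives the gluing, and also averaging over $\T$.

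Finally, we subtract a small constant and take the regularised maximum with $0$. As $\inf\psi>0$, this last maximum has no effect near $t=1$.
\end{proof}

\begin{proposition}\label{prop:lower}
In the setting of Proposition~\ref{prop:system}, $\ \Ysup(X,L)\ge-(n+1)\,\gamma\,\mu(X)^{\frac1{n+1}}$.
\end{proposition}
\begin{proof}
Solve \eqref{eq:flow} with the subgeodesic $\tilde\psi_t$ of Lemma~\ref{lem:smooth}. Put $u=u_1$, $f=\dot u_1$ and
\[
\tilde\mu=f^{-n-1}\omega_u^n=e^{\beta(u-\tilde\psi_1)-\gamma}\omega^n .
\]
Since $u_t$ is a subgeodesic, Lemma~\ref{lem:m}(vi) gives $m(u)\ge\tilde\mu\ge e^{\beta(u-\varphi)}m(\varphi)$. So $u\le\varphi$ by Lemma~\ref{lem:m}(v), and hence $\tilde\mu\le e^{\beta\eps}\mu$.

Let $\kappa^{n+1}=(1-\eps)e^{-\beta\eps}$ and $q=\kappa\dot{\tilde\psi}_1/f$. Then $\theta^n_{\tilde\psi_1}\ge q^{n+1}\omega_u^n$, and the arithmetic-geometric mean inequality gives
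\[
\tr_{\omega_u}\theta_{\tilde\psi_1}-n\ge n\big(q^{\frac{n+1}n}-1\big)\ge(n+1)(q-1).
\]
Substituting in \eqref{eq:TWflow}, we get $\TW(\omega_u,f)\ge-(n+1)\big(\gamma+\beta(1-\kappa)B\big)$. Also $\bV(\omega_u,f)=\tilde\mu(X)\le e^{\beta\eps}\mu(X)$. Apply Lemma~\ref{lem:super} and let $\eps\to0$.
\end{proof}

\section{The minimax formula and K-stability}\label{sec:minimax}

\subsection{A destabilising ray}

\begin{proposition}\label{prop:ray}
Assume that $\Ysup(X,L)=-y<0$, and put $c=(y/(n+1))^{n+1}$. For every $\kappa\in(0,1)$ there is a bounded $\phi\ge0$ in $\ENA$ such that $\Ent(\phi)$, $\cA(\phi)$ and $\cV(\phi)$ are finite and
\[
\cA(\phi)+\kappa n\cV(\phi)\le-\kappa c .
\]
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:lower}, $\mu(X)\ge c\gamma^{-n-1}$ for all $\gamma\ge\beta$ and $B>0$. So $\beta\cK'(\gamma)\ge c\gamma^{-n-1}$ almost everywhere. Integrate from $\gamma$ to $\infty$ with $B$ fixed, and use $\cK\le\cC_\theta(B)$. This gives
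\[
n\beta\,\cK(\gamma)\le\beta B^{-n}\int\theta^n-c\gamma^{-n}.
\]
Now take $B=b\gamma$, where $b$ is so large, depending on $\beta$, that the right side is at most $-\frac{1+\kappa}2c\gamma^{-n}$.

Since $\mu(X)\le\beta\Gamma(\psi+\gamma/\beta)\le\beta\Gamma(1)$, Jensen's inequality gives $D=\sup\varphi\le(b+2)\gamma$ for large $\gamma$. In Proposition~\ref{prop:action} we bound $\cV^{\frac n{n+1}}$ by $\gamma\cV+\gamma^{-n}$. Fixing $\beta$ large enough, we obtain for all large $\gamma$
\begin{equation}\label{eq:finite}
\cA(\varphi)+\kappa n\gamma\,\cV(\varphi)\le-\kappa c\,\gamma^{-n}.
\end{equation}

Let $(u_{\gamma,t})_{0\le t\le\gamma}$ be the geodesic from $0$ to $\varphi$, so that $0\le u_{\gamma,t}\le(b+2)t$. We have $\omega_\varphi^n\le D^{n+1}\mu\le e^{C\gamma}\omega^n$, hence $\cM(\varphi)\le C\gamma$. By convexity $\cM(u_{\gamma,t})\le Ct$. By compactness and the Arzel\`a-Ascoli theorem, a subsequence converges in $d_1$ to a geodesic ray $u_t$ with the same bounds \cite{BDL17}. By (N2), $u_t$ is the maximal ray of some $\phi$ of finite entropy, and $0\le\phi\le b+2$.

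For a potential $u\geq 0$ and $t>0$ put
\[
F(u,t)=\int\frac1t\Big(\cM(u^{\tau t})+\kappa(n+2)\frac{e_u(\tau t)}\tau\Big)d\nu(\tau).
\]
After a change of variable, \eqref{eq:finite} says that $nF(\varphi,\gamma)\le-\kappa c$. By Lemma~\ref{lem:ray} and convexity, the integrand increases with $t$ along geodesics from $0$. So $nF(u_{\gamma,t},t)\le-\kappa c$.

Since $\cM(u^{\tau t})\ge-C_1e_u(\tau t)$, the integrand is non-negative for $\tau\le\kappa(n+2)/C_1$, and it is always at least $-C_1V\tau$. The map $u\mapsto u^{\tau t}$ is $d_1$-continuous. So Fatou's lemma gives $nF(u_t,t)\le-\kappa c$. Let $t\to\infty$, using monotone convergence, Lemma~\ref{lem:ray} and (N2). This is the required inequality. The bound $\cM(\phi^\tau)\ge-C_1e_\phi(\tau)$ shows that $\cV(\phi)$ and $\int|\cM(\phi^\tau)|d\nu$ are finite.
\end{proof}

\subsection{Approximation by test configurations}

As $\nu$ is singular at $0$, we need a form of Trusiani's regularisation theorem that preserves lower bounds.

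\begin{proposition}\label{prop:reg}
Let $\phi\in\ENA$ be bounded, of finite entropy, with $\inf\phi=\delta>0$. There are $\phi_j\in\HNA$ with $\phi_j\ge\delta/2$, $\cA(\phi_j)\to\cA(\phi)$ and $\cV(\phi_j)\to\cV(\phi)$.
\end{proposition}
\begin{proof}
We first find $\phi_j\ge\delta/2$ with $\phi_j\to\phi$ in $d_1$ and $\limsup\Ent(\phi_j)\le\Ent(\phi)$. The deformation we use is that of \cite{DZ25}.

Fix an integer $p\ge1$. Multiplier ideals give an invariant sequence in $\HNA$ decreasing to $\phi$ \cite{BBJ}. Choose in it $\phi'\ge\phi$ with $\int(\phi'-\phi)\MA(\phi)\le p^{-2}$. Let $\tX\to X\times\PP^1$ be an equivariant simple normal crossing model on which $\phi'$ is determined. Let $A_\tX$ be the piecewise linear function of $K^{\log}_{\tX/X\times\PP^1}$, so that $0\le A_\tX\le A_X$. Put
\[
g=\phi'+A_\tX/p,\qquad v=P(g)\ge\phi'\ge\phi .
\]
By (P3) and (P1),
\begin{align*}
\int A_\tX\MA(v)=p\int(v-\phi')\MA(v)&\le p\big(E(v)-E(\phi)\big)\\
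&\le p\int(v-\phi)\MA(\phi)\le\Ent(\phi)+1/p .
\end{align*}
In particular $d_1(v,\phi)=E(v)-E(\phi)=O(1/p)$.

Let $\tL$ be the $\mathbb Q$-line bundle on $\tX$ defined by $g$. Since $g>0$, it is big, and its base ideals agree with the relative ones over $\PP^1$. The semiample test configurations $(\tY_m,\tL_m)$ of (N3) can be taken equivariant. Their potentials $v_m\in\HNA$ converge uniformly to $v$ \cite{BFJ,BJ22}. The reduced central fibre of $\tY_m$ is at most the pull-back of that of $\tX$, so
\[
\Ent(v_m)=\tL_m^n.K^{\log}_{\tY_m/X\times\PP^1}\le\tL_m^n.K_{\tY_m/\tX}+\int A_\tX\MA(v_m).
\]
By (N3), $\limsup_m\Ent(v_m)\le\Ent(\phi)+1/p$. A diagonal sequence gives the $\phi_j$.

Now fix $\tau$. By Lemma~\ref{lem:ray} and (N1), $\phi_j^\tau\to\phi^\tau$ in $d_1$. So $E$ and $E^\rho$ converge, and the Monge-Amp\`ere measures converge weakly. By \eqref{eq:roof}, the measure $\sigma_j=\MA(\phi_j)+\MA(0)-\MA(\phi_j^\tau)$ is positive, and
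\[
\Ent(\phi_j)=\Ent(\phi_j^\tau)+\int A_X\,\sigma_j .
\]
Both terms on the right are lower semicontinuous under weak convergence, and $\limsup\Ent(\phi_j)\le\Ent(\phi)$. Hence $\Ent(\phi_j^\tau)\to\Ent(\phi^\tau)$. The integrands defining $\cA(\phi_j)$ and $\cV(\phi_j)$ vanish for $\tau<\delta/2$ and are $O(1+\tau)$, so dominated convergence applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The inequality is Proposition~\ref{prop:upper}. If $\Etc\le0\le\Ysup$, it forces both numbers to vanish. So we may assume $\Ysup=-y<0$.

Take $\phi$ as in Proposition~\ref{prop:ray}. Since $(\phi+\delta)^\tau=\phi^{\tau-\delta}$, dominated convergence shows that $\cA(\phi+\delta)\to\cA(\phi)$ and $\cV(\phi+\delta)\to\cV(\phi)$ as $\delta\downarrow0$. By Proposition~\ref{prop:reg} there is then $\phi'\in\HNA$ with $\min\phi'>0$ and
\[
\cA(\phi')\le-\kappa^2\big(n\cV(\phi')+c\big)\le-\kappa^2y\,\cV(\phi')^{\frac n{n+1}} .
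\]
The last step is the arithmetic-geometric mean inequality. Lemma~\ref{lem:AV} gives $\Etc\le-\kappa^2y$, and we let $\kappa\to1$.

It remains to compare $\T$ with the fibrewise circle $U$. Let $\omega$ be $\T$-invariant, so that $\Ycr(\omega)\le0$. The infimum $\Ycr(\omega)$ is attained by a form of constant non-positive curvature \cite{LLS25}. By Lemma~\ref{lem:super}, $\mathcal Y^U_{CR}(\omega)=\Ycr(\omega)$. Hence $\Ysup\le\mathcal Y^U_{\sup}\le\REH^U_{\mathrm{tc}}\le\Etc=\Ysup$, where the third inequality follows from \eqref{eq:Etc}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Kss}]
If $\Ysup=\REH(\chi)$, then $\EH_s^\chi\ge\EH_0^\chi$ for every test configuration, by Proposition~\ref{prop:upper}. So $(N,\chi)$ is K-semistable, as in \cite{LLS25}. Also $\REH(\chi)=\Ysup\le\Emin$.

Conversely, assume K-semistability. Put $\ell=\ell_\chi$ and $c_\chi=\bS(\chi)/\bV(\chi)\le0$, and let $(\tX,\tL)$ be positive. For rational generic $\ell'$, apply \eqref{eq:Kss} to the truncation $\min(\lambda-\ell',0)$. This gives
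\[
I_1\big(\ell^{-n-1}(\ell'-\lambda)_+\big)\ge c_\chi\,I_0\big(\ell^{-n-2}(\ell'-\lambda)_+\big).
\]
By Lemma~\ref{lem:weights} this extends to $\ell'=\tau\ell$ for almost every $\tau$. Integrate using \eqref{eq:fubini}, and apply H\"older's inequality, recalling that $c_\chi\le0$:
\[
I_1(\lambda^{-n})\ge c_\chi I_0(\ell^{-1}\lambda^{-n})\ge c_\chi\bV(\chi)^{\frac1{n+1}}I_0(\lambda^{-n-1})^{\frac n{n+1}}=\REH(\chi)\,I_0(\lambda^{-n-1})^{\frac n{n+1}} .
\]
By \eqref{eq:Etc}, $\Etc=\REH(\chi)\le0$, and Theorem~\ref{thm:main} applies.
\end{proof}

\section{Manifolds of positive average curvature}\label{sec:toric}

In this section $(X,L)$ is toric with polytope $P$, and $\T$ is maximal. We divide $\bS$ and $\bV$ by $n!$. An invariant metric is described by the inverse Hessian $H$ of its symplectic potential. Donaldson's integration by parts \cite{Don02} gives, as in \cite{LST},
\begin{equation}\label{eq:toric}
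\bS(\omega,f)=\int_{\partial P}f^{-n}d\sigma+n\int_Pf^{-n-1}H^{ij}f_{ij}\,dx,\qquad \bV(\omega,f)=\int_Pf^{-n-1}dx ,
\end{equation}
where $d\sigma$ is the lattice measure. Positive test configurations correspond to positive concave rational piecewise linear functions. So $\Etc$ is the infimum of
\[
\mathcal R(f)=\int_{\partial P}f^{-n}d\sigma\Big/\Big(\int_Pf^{-n-1}dx\Big)^{\frac n{n+1}}
\]
over positive concave $f$, which may be taken smooth. The minimum of $\mathcal R$ over positive affine functions is $\Emin$.

\subsection{The equality case on toric manifolds}

\begin{proposition}\label{prop:toric}
If $\Ysup=\Etc>0$, then this number equals $\Emin$.
\end{proposition}
\begin{proof}
Call the common value $\Lambda$. Take metrics $H_k$ whose Yamabe energies tend to $\Lambda$. Take smooth concave $f_k>0$ with $\int_Pf_k^{-n-1}=1$ and $\mathcal R(f_k)\to\Lambda$. By \eqref{eq:toric},
\begin{equation}\label{eq:flat}
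\int_Pf_k^{-n-1}H_k^{ij}(f_k)_{ij}\longrightarrow0 ,
\end{equation}
and the integrand is non-positive.

For a fixed metric $\omega$ we have $\bS(\omega,f_k)\le C$. So $f_k^{-n/2}$ is bounded in $W^{1,2}(X)$, and a subsequence converges in $L^{2+2/n}$. The concave functions $f_k$ are then uniformly bounded, since otherwise the limit would vanish. They converge locally uniformly in the interior to a concave $f$ with $\int_Pf^{-n-1}=1$. Extend $f$ to $\partial P$ by radial limits. Concavity gives $\limsup f_k\le f$ on $\partial P$, so $\int_{\partial P}f^{-n}\le\Lambda$.

Let $p$ be an interior point at which $f$ is differentiable. Let $\ell$ and $\ell_k$ be the tangent affine functions of $f$ and $f_k$ at $p$, so that $\ell_k\to\ell$. Fix $K>0$ and a positive affine function $\ell_0$. The function $h_k=\ell_0+K(\ell_k-f_k)$ is at least $\ell_0$, and its Hessian is $-K$ times that of $f_k$. By \eqref{eq:flat}, the Hessian term of \eqref{eq:toric} for $(H_k,h_k)$ tends to $0$. Passing to the limit, we obtain
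\begin{equation}\label{eq:test}
\int_{\partial P}h^{-n}\ge\Lambda\Big(\int_Ph^{-n-1}\Big)^{\frac n{n+1}},\qquad h=\ell_0+K(\ell-f).
\end{equation}

Take first $\ell_0=1$. The convex function $v=\ell-f$ satisfies $v(p+t(x-p))\le tv(x)$, and $\int_0^1(1+at)^{-n-1}t^{n-1}dt=\frac1n(1+a)^{-n}$. Integrating along rays from $p$ gives $\int_Ph^{-n-1}\ge c_p\int_{\partial P}h^{-n}$, with $c_p>0$ independent of $K$. Together with \eqref{eq:test}, this gives $\int_Ph^{-n-1}\ge(c_p\Lambda)^{n+1}$. Letting $K\to\infty$, we see that the contact set $\{f=\ell\}$ has positive volume.

So there are only countably many such contact sets $Q_i$, and they cover almost all of $P$. Two of them meet inside a hyperplane that cuts the interior of $P$, so their overlap is null for both $dx$ and $d\sigma$. In \eqref{eq:test} take $\ell_0=\ell+\delta$, and let $K\to\infty$ and then $\delta\to0$. Summing over $i$,
\[
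\Lambda\ge\sum_i\int_{\partial P\cap Q_i}f^{-n}\ge\Lambda\sum_i\Big(\int_{Q_i}f^{-n-1}\Big)^{\frac n{n+1}} .
\]
The integrals in brackets are positive and add up to $1$. Hence there is only one $Q_i$, and $f$ is affine. It is positive on $P$, because $\int_{\partial P}f^{-n}<\infty$. Thus $\Emin\le\Lambda$.
\end{proof}

\subsection{An example}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
Here $n=3$ and $P=\Sigma\times[0,A]$, with barycentric coordinates $x_0,x_1,x_2$ on the triangle $\Sigma$ and coordinate $y$ on the interval. The product Fubini-Study metric has positive scalar curvature, so $\Ysup>0$ by the Sobolev inequality.

\emph{The minimisers of $\REH$.} Write $\ell=\sum a_ix_i+cy/A$; by reflection we may assume $c\ge0$. Suppose first that $c=0$, with $a_0\le a_1\le a_2$. One lateral facet gives $\int_{\partial P}\ell^{-3}\ge\frac A2a_0^{-2}a_1^{-1}$, while $\int_P\ell^{-4}\le\frac A2a_0^{-2}a_1^{-2}$. So $\mathcal R(\ell)\ge(A/2)^{1/4}\ge9$.

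For $c>0$, put $p=\prod a_i^{-1}$, $q=\prod(a_i+c)^{-1}$ and $\sigma=\sum a_i$. Direct integration gives
\[
K:=6\int_P\ell^{-4}=\frac Ac(p-q),\qquad M:=2\int_{\partial P}\ell^{-3}=p+q+\sigma K-3Aq .
\]
For $\ell=1+y$ we get $K\ge7/8$ and $M\le4$, so $\mathcal R(\ell)<9$. Hence a minimiser has $c>0$. At a minimiser, $\partial M/\partial a_i=\Theta\,\partial K/\partial a_i$ with $\Theta=3M/4K$. This reads
\[
K=\frac\alpha{a_i}+\frac{\alpha'}{a_i+c},\qquad \alpha=p\Big(1+\frac Ac(\sigma-\Theta)\Big),
\]
with $\alpha'$ independent of $i$. Now $M=(\sigma+c/A)K+(2-3A)q$, so $\Theta<\sigma+c/A$ and $\alpha>0$. The resulting quadratic equation for $a_i$ therefore has only one positive root, and $a_0=a_1=a_2$. Up to reflection, every minimiser is thus $\ell=a+by$ with $a,b>0$.

\emph{Functions of $y$.} For $f=f(y)$ and $h(y)=\int_\Sigma H^{yy}dx\ge0$, formula \eqref{eq:toric} becomes
\begin{equation}\label{eq:1d}
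\bS=\tfrac12\big(f(0)^{-3}+f(A)^{-3}\big)+3\int_0^A\big(f^{-3}+f^{-4}f''h\big)dy,\qquad \bV=\tfrac12\int_0^Af^{-4}dy .
\end{equation}
Vanishing of the first variation of $\bS-\Emin\bV^{3/4}$ at $f=\ell$, in compactly supported directions, means that
\begin{equation}\label{eq:ode}
(\ell^{-4}h)''=3\ell^{-4}-\gamma\ell^{-5}\quad\text{on }(0,A),
\end{equation}
for a constant $\gamma$ determined by $\ell$.

\emph{The minimisers are cscS.} Solve \eqref{eq:ode} with $h(0)=0$ and $h'(0)=\frac12$. Since $\ell$ is critical in the directions $1$ and $y$, integration by parts gives $h(A)=0$ and $h'(A)=-\frac12$. The right side of \eqref{eq:ode} changes sign at most once, so $h>0$ on $(0,A)$. Thus $H^{yy}=2h$ defines a metric on $\PP^1$. For its product $\omega$ with the Fubini-Study metric of $\PP^2$, the function $\TW(\omega,\ell)$ depends only on $y$, and \eqref{eq:ode} says that it is constant. K-semistability follows from \cite{CS}.

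\emph{The strict inequality.} Suppose that $\Ysup=\Etc$. By Proposition~\ref{prop:toric} there are metrics whose Yamabe energies tend to $\Emin$. Let $h_k$ be the corresponding functions of $y$, averaged with their reflections in $y=A/2$. Testing \eqref{eq:1d} with one strictly concave $f$ bounds $\int h_k$. So a subsequence converges weakly to a symmetric measure $h\ge0$.

For this $h$ we have $\bS\ge\Emin\bV^{3/4}$ for all smooth $f>0$, with equality at $\ell$. Hence \eqref{eq:ode} holds, and on $(0,A)$
\[
h=c_5\ell^5+c_4\ell^4+\frac{\ell^2}{2b^2}+c_1\ell .
\]
This polynomial is even about $A/2$, so $c_5=0$. Then $h'''=24b^3c_4\ell$ must vanish at $A/2$, so $c_4=0$. Thus $h$ is a convex quadratic. It vanishes at $y_0=-a/b<0$ and, by symmetry, at $A-y_0$. It is therefore negative on $[0,A]$, a contradiction.
\end{proof}

\section{Approximate cscK metrics}\label{sec:approx}

We solve an equation of the kind considered in \cite{His,LW}, but with a bounded nonlinearity. For a K\"ahler potential $\varphi$, let $\dot\varphi_1$ be the final velocity of the geodesic $\varphi_t$ from $0$ to $\varphi$. For smooth $\varphi$ it is continuous, with $\int\dot\varphi_1\,\omega_\varphi^n=E(\varphi)$ and $\int|\dot\varphi_1|\,\omega_\varphi^n=d_1(0,\varphi)$ \cite{Dar}.

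\begin{lemma}\label{lem:velocity}
The map $\varphi\mapsto\dot\varphi_1$ is continuous from $C^2$ K\"ahler potentials to $C^0(X)$.
\end{lemma}
\begin{proof}
Suppose that $\omega_\varphi\ge(1-\delta)\omega_{\varphi'}$ and $|\varphi-\varphi'|\le\delta$. Then
\[
\varphi+(1-\delta)(\varphi'_t-\varphi')-\delta(1+\|\varphi'\|_\infty)(1-t)
\]
is a subgeodesic. It is non-positive at $t=0$ and equals $\varphi$ at $t=1$, so it lies below $\varphi_t$. Hence $\dot\varphi_1\le(1-\delta)\dot\varphi_1'+\delta(1+\|\varphi'\|_\infty)$, where $|\dot\varphi'_1|\le\|\varphi'\|_\infty$. Exchanging $\varphi$ and $\varphi'$ gives continuity into $L^\infty$. Smooth potentials are dense, so the values lie in $C^0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
Write $\cM_0=\cM+\bar SE$ for the K-energy. Along the ray of a test configuration starting at $\omega$, the slope of $\cM_0$ is at least $-\|S(\omega)-\bar S\|_{L^1}\|\dot u_0\|_\infty$ \cite{BDL20}. The last norm does not depend on $\omega$. So (a) implies (c), even for non-equivariant test configurations.

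Assume $\T$-equivariant K-semistability. By (N2) and \cite{Tru}, $\cM_0$ has non-negative slope along all invariant rays, see \cite[Theorem 2.2 and Corollary 2.3]{TZ}. Fix $\eps>0$. Then
\begin{equation}\label{eq:sublinear}
\cM_0\ge-\tfrac\eps2\,d_1(0,\cdot)-C .
\end{equation}
Otherwise the compactness argument of Proposition~\ref{prop:ray} would produce a ray of negative slope.

Let $\mathcal D=\{\varphi\in C^3(X)^\T:\|\varphi\|_{C^3}<R,\ \omega_\varphi>\omega/R\}$, with $R$ to be chosen. Let $h_\varphi$ be the image of $\eps\tanh\dot\varphi_1$ under the heat operator of $\omega$, so that $h_\varphi$ is smooth and $|h_\varphi|\le\eps$. By Lemma~\ref{lem:velocity} and compactness, we can take the heat time so small, depending on $R$, that $|h_\varphi-\eps\tanh\dot\varphi_1|\le\eps/4$ for all $\varphi\in\overline{\mathcal D}$.

Choose $\Lambda>0$ with $\rho+\Lambda\omega>0$. We consider the equations
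\begin{equation}\label{eq:LS}
S(\omega_\varphi)-\tr_{\omega_\varphi}\vartheta=b\,h_\varphi+\text{const},\qquad E(\varphi)=0,
\end{equation}
where $(\vartheta,b)$ runs along the three segments
\[
(0,1)\to(\rho+\Lambda\omega,1)\to(\rho+\Lambda\omega,0)\to(\rho,0).
\]
Given $\varphi\in\overline{\mathcal D}$, solve $\Delta_{\omega_\varphi}F=\tr_{\omega_\varphi}(\rho-\vartheta)-bh_\varphi+\text{const}$. Then solve $\omega_{\varphi'}^n=e^{F+\text{const}}\omega^n$ with $E(\varphi')=0$, by Yau's theorem. The maps $\varphi\mapsto\varphi'$ form a compact homotopy. Their fixed points are smooth, and are the solutions of \eqref{eq:LS}. At the end of the path the map is zero. On the third segment the only fixed point is $0$, since there $\omega_\varphi^n=e^{a\varphi+\text{const}}\omega^n$ with $a\ge0$.

Let $\varphi\in\overline{\mathcal D}$ be a fixed point on one of the first two segments, and put $d=d_1(0,\varphi)$. Let $\cM_\vartheta$ be the K-energy twisted by $\vartheta\ge0$. The slope inequality at $\varphi$ \cite{BDL20}, together with $\int\dot\varphi_1\omega_\varphi^n=0$ and $x\tanh x\ge|x|-1$, gives
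\[
\cM_\vartheta(\varphi)\le-b\int h_\varphi\dot\varphi_1\,\omega_\varphi^n\le-\tfrac34b\,\eps d+\eps V .
\]
In terms of Aubin's functionals, $\cM_{\rho+\Lambda\omega}=\Ent+\Lambda(I-J)\ge\Ent$. This bounds the entropy on the second segment. On the first segment, $\cM_\vartheta$ is a convex combination of $\cM_0$ and $\cM_{\rho+\Lambda\omega}$. So \eqref{eq:sublinear} bounds $d$, and then the entropy. These bounds do not depend on $R$.

The Chen-Cheng estimates \cite{CC} apply to \eqref{eq:LS}, and depend only on bounds for the entropy, for $\vartheta$ and for $\|h_\varphi\|_\infty$. They give $\omega_\varphi\ge C^{-1}\omega$ and $\|\varphi\|_{W^{4,q}}\le C_q$ for all $q<\infty$. So for large $R$ there is no fixed point on $\partial\mathcal D$. The Leray-Schauder degree is then $1$, and \eqref{eq:LS} has a solution for $(\vartheta,b)=(0,1)$. It satisfies $|S(\omega_\varphi)-\bar S|\le2\eps$. This proves (a) for $p=\infty$, hence for all $p$.

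Finally, if $c_1(X).c_1(L)^{n-1}\le0$, then $\REH(\xi_0)\le0$. By Theorem~\ref{thm:Kss}, (b) is equivalent to equivariant K-semistability, and we have just seen that this is equivalent to (a) and (c).
\end{proof}

\end{document}
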